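\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cost}{\mathit{cost}\,\mathscr{ON}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}

\title{The approximation threshold of traffic grooming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traffic grooming with ratio $C$ on a unidirectional ring asks for a partition of the edges of a request graph into subgraphs with at most $C$ edges each, so that the total number of vertices (the drop cost) is minimum. We determine how well the drop cost can be approximated in polynomial time for large fixed $C$. Unless $\mathrm{P}=\mathrm{NP}$, the best factor is $\frac12\ln C\pm O(\ln\ln C)$. The same threshold holds for two-period grooming, for paths, and for rings with prescribed or free routing. The strongest earlier lower bound excluded only approximation schemes. In particular, traffic grooming has no constant-factor approximation algorithm when $C$ is part of the input, unless $\mathrm{P}=\mathrm{NP}$. The lower bound is proved with a sparse incidence graph of points and affine subspaces, in which every point must solve its own copy of a set cover instance.
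\end{abstract}

\noindent\textbf{Keywords:} traffic grooming, SONET ADM, graph decomposition, hardness of approximation, set cover.

\section{Introduction}

A request in an optical network usually needs only a small part of the capacity of a wavelength. Traffic grooming lets up to $C$ requests share a wavelength on each link, and $C$ is called the \emph{grooming ratio}. A wavelength needs an add-drop multiplexer (ADM) at every node where one of its requests ends, and it passes through the other nodes at no charge. The total number of ADMs is the \emph{drop cost}. On a unidirectional ring, a symmetric request occupies every link, so a wavelength carries at most $C$ requests in all. With the requests viewed as the edges of a graph, this gives the following problem \cite{GHLO}.

\medskip
\noindent\textsc{Grooming in the Unidirectional Ring}
\begin{itemize}
\item[] \textbf{Input:} A request graph $R$ on $n$ nodes, possibly with repeated edges.
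\item[] \textbf{Output:} A partition of $E(R)$ into subgraphs $B_1,\dots,B_\Lambda$, each with at most $C$ edges.
\item[] \textbf{Objective:} Minimize $\sum_{k=1}^{\Lambda}|V(B_k)|$.
\end{itemize}

\begin{example}
Let $C=16$. A wavelength carrying the star $K_{1,16}$ uses 17 ADMs, while one carrying $K_{4,4}$ uses only 8. For general $C$ and a simple request graph, the cost per request lies between $\sqrt{2/C}$ and $2$. A good grooming must therefore find small dense subgraphs and fit them together.
\end{example}

We call the subgraphs $B_k$ \emph{blocks}. The other standard versions of the problem have the same objective and differ in which blocks are \emph{admissible}.
\begin{itemize}
\item In \emph{two-period grooming} \cite{CQS,BCGQS}, the input also contains a set $V$ of nodes, and there is a second ratio $C'$ with $1\le C'\le C$. A block has at most $C$ edges, and at most $C'$ of them have both ends in $V$.
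\item On the \emph{path}, and on the \emph{ring with prescribed routes} \cite{FMSZ,APS}, each request comes with its route. Each link is used by at most $C$ requests of a block.
\item On the \emph{ring with free routing} \cite{CL}, each request may take either of the two arcs between its ends, subject to the same bound on each link.
\end{itemize}

For all-to-all traffic, that is, $R=K_n$, design theory gives optimal groomings for small ratios; see \cite{GKW} for an account of the ratios up to nine. Colbourn, Quattrocchi, and Syrotiuk \cite{CQS} introduced the two-period problem, and Bermond, Colbourn, Gionfriddo, Quattrocchi, and Sau \cite{BCGQS} solved its all-to-all case for $C=4$. These results treat one ratio at a time and rely on the symmetry of $K_n$. The general question behind them is how close one can come to the minimum drop cost for an arbitrary ratio and arbitrary traffic.

Goldschmidt, Hochbaum, Levin, and Olinick \cite{GHLO} showed that the problem on the unidirectional ring is NP-hard for $C\ge3$, and gave an $O(\sqrt C)$-approximation. Chow and Lin \cite{CL} obtained a constant factor for uniform and quasi-uniform traffic with free routing. For arbitrary traffic with prescribed routes, Flammini, Moscardelli, Shalom, and Zaks \cite{FMSZ} obtained the factor $2\ln C+o(\ln C)$ in polynomial time for each fixed $C$. Amini, P\'erennes, and Sau \cite{APS} proved APX-completeness for fixed $C$ on rings and paths, and gave an $O(n^{1/3}\log^2 n)$-approximation for unrestricted $C$. To our knowledge, no earlier result excludes an algorithm whose factor is an absolute constant.

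In this article we close the gap for fixed $C$. In each of the five versions, the factor $\frac12\ln C+\ln\ln C+O(1)$ is attainable in polynomial time (Theorem~\ref{upper}), and the factor $\frac12\ln C-O(\ln\ln C)$ is NP-hard to attain (Corollary~\ref{allnetworks}). The lower bound holds for simple bipartite request graphs. On the unidirectional ring it persists even if the algorithm may use any larger fixed ratio while being compared with the optimum for ratio $C$ (Theorem~\ref{gap}). Table~\ref{summary} compares these bounds with the earlier ones.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & Earlier & Here\\
\hline
$C$ fixed, algorithm & $2\ln C+o(\ln C)$ \cite{FMSZ} & $\frac12\ln C+\ln\ln C+O(1)$\\
$C$ fixed, hardness & $1+\varepsilon$ \cite{APS} & $\frac12\ln C-O(\ln\ln C)$\\
$C$ in the input, hardness & $1+\varepsilon$ \cite{APS} & every constant; $(\ln n)^{\delta}$\\
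\hline
\end{tabular}
\caption{Approximation factors for the drop cost. The earlier bounds are for rings and paths with prescribed routes. The bound $(\ln n)^\delta$ assumes that NP has no randomized quasi-polynomial algorithms; the other hardness bounds assume $\mathrm P\ne\mathrm{NP}$.}
\label{summary}
\end{table}

The main work is in the lower bound. Grooming is a special case of weighted set cover, but a reduction in the other direction cannot simply list the available sets, because every small subgraph is available. We need a graph in which many intended blocks overlap and no unintended block is cheap. We take an incidence graph between the points of a vector space and certain affine subspaces, and then keep only a sparse set of points. The intended blocks lie on lines and survive, while the unintended ones disappear.

\section{Notation and Preliminaries}

Blocks have no isolated vertices, and $[k]=\{1,\dots,k\}$. Following \cite{BCGQS}, we write $\cost(R,C)$ for the minimum drop cost of $R$ on the unidirectional ring with ratio $C$. We write $\opt$ for the minimum drop cost in whichever of the five versions is under discussion. The nodes of a ring are $0,\dots,n-1$ in clockwise order, and a path is a ring whose routes avoid the link $\{n-1,0\}$. Repeated requests are listed separately in the input. All constants implicit in $O(\cdot)$ are absolute.

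The next lemma lets us prove all the lower bounds on the unidirectional ring.

\begin{lemma}\label{transfer}
In each of the five versions, a bipartite request graph $R$ can be turned in polynomial time into an instance with
\[ \cost(R,2C)\le\opt\le\cost(R,C). \]
\end{lemma}
\begin{proof}
For two-period grooming, take $V$ to be one side of $R$, so that the second condition is vacuous. For the path and the rings, number the nodes so that the sides are $\{0,\dots,s-1\}$ and $\{s,\dots,n-1\}$. Where routes are prescribed, let them avoid $\{n-1,0\}$. A block with at most $C$ edges is admissible. Every route uses one of the links $\{s-1,s\}$ and $\{n-1,0\}$, so an admissible block has at most $2C$ edges.
\end{proof}

A \emph{label cover instance of order $\ell$} is a simple bipartite graph with sides $X$ and $Y$, together with a map $\pi_{xy}:[7^\ell]\to[2^\ell]$ for each edge $xy$. Every vertex of $X$ has degree $3^\ell$, and every vertex of $Y$ has degree $5^\ell$. A \emph{labelling} gives each $x\in X$ a label $\sigma_x\in[7^\ell]$ and each $y\in Y$ a label $\sigma_y\in[2^\ell]$. It \emph{satisfies} $xy$ if $\pi_{xy}(\sigma_x)=\sigma_y$. We use the following standard consequence of the PCP theorem \cite{ALMSS} and the parallel repetition theorem \cite{Raz}; see \cite[Section 2]{Feige}.

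\begin{thm}\label{labelcover}
There is a constant $c\in(0,1]$ such that, for every $\ell\ge1$, a 3SAT formula of size $\nu\geq 2$ can be transformed in time $\nu^{O(\ell)}$ into a label cover instance of order $\ell$ with the following properties. If the formula is satisfiable, some labelling satisfies all edges. Otherwise no labelling satisfies more than a fraction $2^{-c\ell}$ of the edges.
\end{thm}

We also use the Chernoff bound: a binomial variable of mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

A \emph{set system} $(\Omega,\cS)$ is an indexed family $\cS$ of subsets of a finite set $\Omega$. Its \emph{size} is $N=|\Omega|+|\cS|$, and its \emph{frequency} is the largest number of members that contain a common element. For $\cT\subseteq\cS$, let $u(\cT)$ be the number of elements lying in no member of $\cT$.

\section{Lower Bounds}

We first obtain hard set systems in Section~\ref{sec:sets}. Section~\ref{sec:graph} turns a set system into a request graph, and Section~\ref{sec:cost} estimates the drop cost of that graph.

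\subsection{Set systems of small frequency}\label{sec:sets}

The argument in this subsection is Feige's \cite{Feige}, which builds on that of Lund and Yannakakis \cite{LY}, with parameters chosen as by Trevisan \cite{Trevisan} for sets of bounded size. We give the proof because we need two additional properties: the frequency is small, and a small subfamily misses many elements.

\begin{lemma}\label{setcover}
There is an absolute integer $a\ge2$ such that the following holds for all sufficiently large integers $k$. Put
\[ f=k^a,\qquad b=\lfloor k^ae^k\rfloor,\qquad \lambda=48f^2,\qquad \theta=k-4a\ln k. \]
A 3SAT formula of size $\nu$ can be transformed into an integer $\tau\ge1$ and a set system $(\Omega,\cS)$ of size at most $e^k\nu^{O(\ln k)}$, such that:
\begin{enumerate}
\item the frequency is at most $f$, and every member has at most $b$ elements;
\item if the formula is satisfiable, then $\tau$ members cover $\Omega$;
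\item if it is not, then $|\cT|+u(\cT)/\lambda\ge\theta\tau$ for every $\cT\subseteq\cS$.
\end{enumerate}
For fixed $k$ this takes deterministic polynomial time. For variable $k$ it takes randomized time polynomial in $e^k\nu^{\ln k}$, with failure probability at most $1/10$.
\end{lemma}
\begin{proof}
Let $\ell$ be least with $2^{c\ell}\ge2k^7$. Then $\ell=O(\ln k)$, so we can fix $a\geq 2$ such that $2k\cdot15^\ell\le k^a$ for all large $k$. Put $m=\lceil e^k\rceil$ and $t_0=\theta k^2/(k-1)$. For large $k$ we have $1\le\theta\le k-1$, and so $1\le t_0\le k^2$.

We first find maps $\varphi_r:[m]\to[k]$, for $r\in[2^\ell]$, with the following property.
\begin{itemize}
\item[$(*)$] For every set of at most $t_0$ pairs $(r,i)\in[2^\ell]\times[k]$ with distinct first coordinates, at least $k^{4a}/41$ values $z\in[m]$ satisfy $\varphi_r(z)\ne i$ for all these pairs.
\end{itemize}
Choose all the values $\varphi_r(z)$ independently and uniformly. For a given set of pairs, the number of suitable $z$ is binomial, with mean at least
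\[ m(1-1/k)^{t_0}\ge\exp\left(k-\frac{\theta k^2}{(k-1)^2}\right)\ge e^{k-\theta-3}=e^{-3}k^{4a}. \]
There are at most $(1+k2^\ell)^{k^2}=\exp(O(k^2\ln k))$ sets of pairs. Since $2e^3<41$, the Chernoff bound shows that $(*)$ holds with probability at least $9/10$ for large $k$. For fixed $k$, the maps can be found by exhaustive search.

Now apply Theorem~\ref{labelcover}, and put $\tau=|X|$. Name the neighbours of each $y\in Y$ by the elements of the field $\F$ of order $5^\ell$, and fix distinct $\gamma_1,\dots,\gamma_k\in\F$. A \emph{test} is a triple $g=(y,\alpha,\beta)\in Y\times\F\times\F$. Its $i$th vertex $x_i(g)$ is the neighbour of $y$ named $\alpha+\beta\gamma_i$. For each $i$, every $x\in X$ is the $i$th vertex of exactly $15^\ell$ tests, so there are $15^\ell\tau$ tests. In a random test with a given $y$, the vertices $x_i(g)$ and $x_j(g)$ are independent uniform neighbours of $y$ whenever $i\ne j$.

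Let $\Omega$ consist of the pairs $(g,z)$, where $g$ is a test and $z\in[m]$. For $x\in X$ and $\sigma\in[7^\ell]$, the member $S(x,\sigma)$ contains $(g,z)$, with $g=(y,\alpha,\beta)$, exactly when there is an $i$ such that
\[ x_i(g)=x\qquad\text{and}\qquad\varphi_{\pi_{xy}(\sigma)}(z)=i. \]
A member has at most $k\cdot15^\ell m\le k^ae^k$ elements, and an element lies in at most $k\cdot7^\ell\le f$ members. This proves the first statement. If a labelling satisfies all edges, then $(g,z)$ lies in $S(x,\sigma_x)$ for $x=x_i(g)$ and $i=\varphi_{\sigma_y}(z)$. This proves the second.

For the third, we may assume that $|\cT|<\theta\tau$. Put
\[ L(x)=\{\sigma:S(x,\sigma)\in\cT\},\qquad t(g)=\sum_{i=1}^k|L(x_i(g))|. \]
The mean of $t(g)$ is $k|\cT|/\tau<(1-1/k)t_0$. By Markov's inequality, at least a fraction $1/k$ of the tests have $t(g)\le t_0$. Say that such a test has a \emph{clash at} $(i,j)$, where $i\neq j$, if
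\[ \pi_{x_i(g)y}(\sigma)=\pi_{x_j(g)y}(\sigma')\quad\text{for some }\sigma\in L(x_i(g)),\ \sigma'\in L(x_j(g)). \]

Label each $x$ by a random member of $L(x)$, or arbitrarily if $L(x)$ is empty. Label each $y$ by $\pi_{x'y}(\sigma_{x'})$ for a random neighbour $x'$. The expected fraction of satisfied edges is the probability that the labels of two independent uniform neighbours of a uniform $y$ have the same image at $y$. This is at least $t_0^{-2}$ times the fraction of tests with a clash at $(i,j)$. Hence the fraction of tests with some clash is at most $k^2t_0^2\,2^{-c\ell}\le1/(2k)$.

So at least $\tau/(2k)$ tests have $t(g)\le t_0$ and no clash. For such a test, the pairs $(\pi_{x_i(g)y}(\sigma),i)$ with $\sigma\in L(x_i(g))$ form a set to which $(*)$ applies. Thus $\cT$ misses at least $k^{4a}/41$ of the elements $(g,z)$. For large $k$ we obtain
\[ u(\cT)\ge\frac{k^{4a-1}}{82}\,\tau\ge48k^{2a+1}\tau\ge\lambda\theta\tau.\qedhere \]
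\end{proof}

\subsection{The request graph}\label{sec:graph}

Let $f$, $h$, and $K$ be positive integers, and let $(\Omega,\cS)$ be a set system of size $N$ and frequency at most $f$. Below, $h$ bounds the number of edges in a block, and $K$ is the number of points in an intended block. Put $d=f(f+1)$ and $\lambda=48f^2$. Choose a prime $q$ with
\begin{equation}\label{prime}
Q\le q\le2Q,\qquad\text{where }Q=\bigl(4K(hN)^{f+1}\bigr)^3.
\end{equation}
Assign distinct values $\xi_S\in\F_q$ to the members $S\in\cS$, and put
\[ v_S=(1,\xi_S,\dots,\xi_S^{d-1})\in\F_q^d,\qquad W_e=\mathrm{span}\{v_S:e\in S\}\quad(e\in\Omega). \]
Then $\dim W_e\le f$. By the Vandermonde determinant, any $d$ or fewer of the vectors $v_S$ are linearly independent.

\begin{lemma}\label{meet}
If no member of $\cS$ contains all of the elements $e_0,\dots,e_f$, which need not be distinct, then $W_{e_0}\cap\dots\cap W_{e_f}=\{0\}$.
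\end{lemma}
\begin{proof}
At most $f(f+1)=d$ members contain one of these elements, so their vectors are independent. Each $W_{e_i}$ is spanned by a subset of these vectors, and no vector belongs to all the subsets.
\end{proof}

A \emph{point} is a vector $p\in\F_q^d$. A \emph{flat} is a pair $(e,p+W_e)$, and $e$ is its \emph{label}. Let $\Gamma$ be the simple bipartite graph that joins each point $p$ to the flats $(e,p+W_e)$, $e\in\Omega$. Thus every point has exactly one neighbour with each label. For a set $U$ of points, the request graph $R(U)$ consists of all edges of $\Gamma$ that have an end in $U$.

Points on a line with direction $v_S$ have the same neighbour with label $e$, for every $e\in S$. The resulting complete bipartite graphs are the intended blocks. There are also unintended blocks.

\begin{example}\label{grid}
Let $S$ and $T$ be disjoint members with $s$ elements each, and let $I\subseteq\F_q$ have size $s$. Take the $s^2$ points $\alpha v_S+\beta v_T$ with $\alpha,\beta\in I$, and their neighbours with labels in $S\cup T$. This block has $2s^3$ edges and only $3s^2$ vertices, and it serves two members at each point. However, its $s^2$ points depend on only about $2s$ coordinates. For large $s$, we should therefore expect no such grid in a random set of points of density about $1/q$, although lines still contain points of that set.
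\end{example}

To make this precise, let $F$ be a subgraph of $\Gamma$. A point is \emph{tame in $F$} if a single member of $\cS$ contains the labels of all its neighbours in $F$. An \emph{obstruction} is a connected subgraph with at least one and at most $h$ edges, in which no point is tame and every flat has degree greater than $\lambda$. A set of points is \emph{bad} if it is the set of points of an obstruction.

\begin{lemma}\label{count}
Every bad set has size $s$ with $\lambda<s\le h$. The number of bad sets of size $s$ is at most $q^{d+s/2}(hN)^{(f+1)s}$.
\end{lemma}
\begin{proof}
The first statement follows from the definition. For the second, let $F$ be an obstruction with point set $P$, where $|P|=s$. We show that a small part of $P$ determines the rest.

For each $p\in P$, choose a neighbour of $p$ in $F$, and let $e$ be its label. For each member $S$ containing $e$, choose also a neighbour of $p$ in $F$ whose label is not in $S$. This is possible because $p$ is not tame. Call the chosen flats the \emph{witnesses} of $p$. There are at most $f+1$ of them, and no member contains all their labels.

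Form $P_1\subseteq P$ by taking each point independently with probability $1/(12f)$. Let $P_2$ be the set of points of $P$ having a witness with no $F$-neighbour in $P_1$. Every flat of $F$ has degree greater than $48f^2$, so a given point lies in $P_2$ with probability at most
\[ (f+1)\left(1-\frac1{12f}\right)^{48f^2}\le(f+1)e^{-4f}\le\frac1{12f}. \]
We can therefore fix $P_1$ so that $P_0=P_1\cup P_2$ has at most $s/(6f)$ points. If $p\in P\setminus P_0$, then every witness of $p$ has an $F$-neighbour in $P_0$.

Let $H$ be the graph on $P$ in which two points are adjacent when they have a common neighbour in $F$. It is connected, and $P_0$ dominates it. If a dominating set of a connected graph induces more than one component, then two of these components are at distance at most three, and they can be joined by adding at most two vertices (see \cite{DM}). Hence $P_0$ lies in a set $P^*$ that induces a connected subgraph of $H$ and has size at most $3|P_0|\le s/(2f)$.

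List $P$ as $p_1,\dots,p_s$, starting with $P^*$ in an order in which each point after the first is adjacent in $H$ to an earlier one. Two points adjacent to a flat with label $e$ differ by a vector of $W_e$. So the list has the following properties.
\begin{enumerate}
\item For each $j\ge2$, there are $i<j$ and $e\in\Omega$ with $p_j\in p_i+W_e$.
\item For each $j>s/(2f)$, there are $i_0,\dots,i_f<j$ and $e_0,\dots,e_f\in\Omega$ such that no member contains all of $e_0,\dots,e_f$, and
\[ p_j\in(p_{i_0}+W_{e_0})\cap\dots\cap(p_{i_f}+W_{e_f}). \]
\end{enumerate}
For the second property, use the witnesses of $p_j$, repeating one if necessary.

It remains to count lists with these properties. There are $q^d$ choices for $p_1$. For $2\le j\le s/(2f)$, the first property leaves at most $hNq^f$ choices for $p_j$. For $j>s/(2f)$, the intersection in the second property has at most one point by Lemma~\ref{meet}, so there are at most $(hN)^{f+1}$ choices for $p_j$. The product is at most $q^{d+s/2}(hN)^{(f+1)s}$.
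\end{proof}

Call a set $U$ of points \emph{good} if it contains no bad set and $|U|\ge Kq^{d-1}$. We find one by the usual methods of sampling, deletion, and conditional expectations \cite{AS}.

\begin{lemma}\label{good}
A random set containing each point independently with probability $2K/q$ is good with probability at least $9/10$. For fixed $f$, $h$, and $K$, a good set can be constructed in deterministic time polynomial in $N$.
\end{lemma}
\begin{proof}
Let $U$ be the random set, and let $Z$ be the number of bad sets in it. If $s>\lambda$, then $d\le2f^2\le s/6$. By Lemma~\ref{count} and (\ref{prime}),
\[ \mathbb{E}Z\le\sum_{s>\lambda}q^{d+s/2}(hN)^{(f+1)s}\left(\frac{2K}{q}\right)^s
\le\sum_{s>\lambda}\left(\frac{2K(hN)^{f+1}}{q^{1/3}}\right)^s\le\sum_{s>\lambda}2^{-s}\le2^{-48}. \]
Also $\mathbb{E}|U|=2Kq^{d-1}\ge128$. Markov's inequality and the Chernoff bound give the first statement.

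Now fix $f$, $h$, and $K$. Then $q$ and the size of $\Gamma$ are polynomial in $N$. We can list all bad sets in polynomial time by examining the subgraphs with at most $h$ edges. Decide the membership of the points one at a time, never decreasing the conditional expectation of $|U|-Z$, which is computable from this list. The result satisfies $|U|-Z\ge2Kq^{d-1}-1\geq Kq^{d-1}$. Deleting one point from each bad set in $U$ leaves a good set.
\end{proof}

\subsection{The drop cost of the request graph}\label{sec:cost}

\begin{thm}\label{costs}
Let $U$ be a good set.
\begin{enumerate}
\item $\displaystyle\cost(R(U),h)\ge|U|\,\min_{\cT\subseteq\cS}\bigl(|\cT|+u(\cT)/\lambda\bigr)$.
\item If $\Omega$ is covered by $\tau$ members, each with at most $b$ elements, and $Kb\le C$, then
\[ \cost(R(U),C)\le(1+2b/K)\,\tau|U|. \]
\end{enumerate}
\end{thm}
\begin{proof}
Consider a partition of $R(U)$ into blocks with at most $h$ edges. We dismantle each block separately. While it has an edge, take a component containing one. Since $U$ is good, this component is not an obstruction. Hence one of the following steps is possible.
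\begin{itemize}
\item Delete a flat of current degree at most $\lambda$, and mark its remaining edges as \emph{loose}.
\item Delete a point $p$ that is tame in the current graph, and \emph{give to $p$} a member containing the labels of its remaining neighbours.
\end{itemize}
Each step deletes a vertex of the block, and so it accounts for a different ADM.

When all blocks have been dismantled, let $\cT_p$ be the family of members given to $p$, and let $l_p$ be the number of loose edges at $p$. There were at least $\sum_p l_p/\lambda$ steps of the first kind and at least $\sum_p|\cT_p|$ of the second. For every $e\in\Omega$, the point $p$ has an edge to a flat with label $e$. Either this edge is loose, or $e$ lies in a member of $\cT_p$. Therefore $u(\cT_p)\le l_p$, and the drop cost is at least
\[ \sum_{p\in U}\bigl(|\cT_p|+u(\cT_p)/\lambda\bigr). \]
This proves the first statement.

For the second, assign each element to one member of the cover that contains it. Let $S$ be a member of the cover, and let $S'\subseteq S$ be the set of elements assigned to it; we may assume $S'\neq\emptyset$. The $q^{d-1}$ lines with direction $v_S$ partition the points. Split the points of $U$ on each line into as few groups of size at most $K$ as possible. The total number of groups is at most $|U|/K+q^{d-1}\le2|U|/K$.

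For $e\in S'$ we have $v_S\in W_e$, so all points in a group have the same neighbour with label $e$. The group and these $|S'|$ flats form a complete bipartite block with at most $Kb\le C$ edges. The blocks obtained from $S$ partition the edges at flats with labels in $S'$, and they cost at most $|U|+2b|U|/K$. Summing over the cover gives the bound.
\end{proof}

\begin{thm}\label{gap}
There is an absolute constant $A$ such that the following holds for every sufficiently large fixed $C$ and every fixed $h\ge C$. Given a simple bipartite graph $R$ and a rational number $z>0$, it is NP-hard to distinguish between
\[ \cost(R,C)\le z\qquad\text{and}\qquad\cost(R,h)>\left(\tfrac12\ln C-A\ln\ln C\right)z. \]
\end{thm}
\begin{proof}
Take $a$ from Lemma~\ref{setcover}, and let $k$ be the largest integer with $k^{2a+1}e^{2k}\le C$. Then $k=\frac12\ln C-O(\ln\ln C)$. Apply that lemma to a 3SAT formula, and put $K=kb$, so that $Kb\le C$. Construct a good set $U$ by Lemma~\ref{good}, and put
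\[ R=R(U),\qquad z=(1+2/k)\,\tau|U|. \]
This takes polynomial time. By Theorem~\ref{costs}, if the formula is satisfiable then $\cost(R,C)\le z$. Otherwise
\[ \cost(R,h)\ge\theta\tau|U|=\frac{\theta}{1+2/k}\,z\ge(\theta-2)z, \]
and $\theta-2=\frac12\ln C-O(\ln\ln C)$.
\end{proof}

Taking $h=2C$ and applying Lemma~\ref{transfer} gives the lower bound in all five versions.

\begin{cor}\label{allnetworks}
In each of the five versions, for every sufficiently large fixed $C$ and every $C'$, it is NP-hard to approximate the minimum drop cost within $\frac12\ln C-A\ln\ln C$, even for simple bipartite request graphs. When $C$ is part of the input, it is NP-hard to approximate it within any constant factor.
\end{cor}

The randomized forms of the lemmas allow $C$ to grow with the instance.

\begin{thm}\label{growing}
There is a constant $\delta>0$ with the following property. If one of the five versions, with $C$ part of the input, has a polynomial-time $(\ln n)^\delta$-approximation for large $n$, then 3SAT on formulas of size $\nu$ has a bounded-error randomized algorithm running in time $\exp((\ln\nu)^{O(1)})$.
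\end{thm}
\begin{proof}
Put $k=\lceil\ln\nu\rceil$, $K=kb$, $C=Kb$, and $h=2C$. Repeat the proof of Theorem~\ref{gap} with the randomized parts of Lemmas~\ref{setcover} and~\ref{good}, which both succeed with probability at least $4/5$. We have $\ln N=O(k\ln k)$ and $\ln q=O(fk\ln k)$. The request graph has $n\le2Nq^d$ nodes, so $\ln n\le k^{3a+2}$ for large $k$, and it is constructed within the stated time. After Lemma~\ref{transfer}, the optima in the two cases are separated by a factor of at least $\theta-2>\sqrt k$. Thus $\delta=1/(6a+4)$ suffices.
\end{proof}

\section{Upper Bounds}

As in \cite{FMSZ}, we choose greedily among blocks of bounded size. To obtain the constant $\frac12$, we stop the greedy phase early, and we handle repeated requests by multiplicative weights, in the manner of Young \cite{Young}. Throughout this section $C\ge3$ is fixed, and $R$ has at least one edge.

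Two requests have the same \emph{type} if they have the same ends and, where routes are prescribed, the same route. Admissibility of a block depends only on its multiset of types, and is inherited by subgraphs. Let $\mu_i\ge1$ be the number of requests of type $i$, and let $a_i(B)$ be the number in a block $B$. Put $c_i=C'$ if the problem is two-period grooming and both ends of type $i$ are in $V$, and put $c_i=C$ otherwise. All requests of type $i$ fit into $w_i=\lceil\mu_i/c_i\rceil$ admissible blocks with two nodes each. Finally, put $\rho=\lceil\sqrt{2C}\rceil+1$, and call an admissible block \emph{small} if it has at most $C^2+C$ nodes.

\begin{lemma}\label{small}
\begin{enumerate}
\item $\sum_iw_i\le\rho\cdot\opt$.
\item There is a grooming into small blocks with drop cost at most $(1+2/C)\opt$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be an admissible block with $v$ nodes, and let $t$ be the number of types occurring in it. We claim that
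\[ t\le\sqrt{2C}\,v\qquad\text{and}\qquad\sum_i a_i(B)/c_i\le v. \]
Summing these inequalities over an optimal grooming proves the first statement, because $w_i\le1+\mu_i/c_i$.

On the unidirectional ring, with one or two periods, $t\le\min(C,v^2/2)\le v\sqrt{C/2}$ and $\sum_ia_i(B)/c_i\le2\le v$. In the other versions, fix an admissible routing of $B$. The nodes of $B$ cut the ring into $v$ arcs. Define the length of a route as the number of these arcs that it uses. The lengths sum to at most $Cv$, so $B$ has at most $Cv$ requests. Now take one request of each type. Their routes are distinct, and there are at most $v$ routes of any given length. The $j$th shortest therefore has length at least $j/v$. It follows that $t^2/(2v)\le Cv$, which proves the claim.

For the second statement, every admissible block on the unidirectional ring is already small. In the other versions, take a block of an optimal grooming with $v>C^2$ nodes, and split these nodes into at most $2v/C^2$ runs of at most $C^2$ cyclically consecutive nodes. Orient each route clockwise, and assign its request to the run in which it starts. A request whose other end is outside that run uses the link following the last node of the run, so there are at most $C$ such requests for each run. The requests assigned to a run therefore form a small block. Together these blocks cost at most $v+2v/C$.
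\end{proof}

\begin{thm}\label{upper}
In each of the five versions, for every fixed $C\ge3$, a grooming of drop cost at most
\[ \left(\tfrac12\ln C+\ln\ln C+O(1)\right)\opt \]
can be found in deterministic polynomial time.
\end{thm}
\begin{proof}
A small block has at most $C(C^2+C)$ requests, so all small blocks of $R$ can be listed in polynomial time. Put $L=\lceil\ln C\rceil\ge2$ and $\eta=1-1/L$. Give type $i$ a weight $y_i$, initially $w_i$. Write $\Phi=\sum_iy_i$, and let $\Phi_0$ be its initial value. While $\Phi>\Phi_0/(L\rho)$, choose a small block $B$ maximizing
\[ \frac1{|V(B)|}\sum_iy_i\,\frac{a_i(B)}{\mu_i}, \]
and multiply each $y_i$ by $1-\eta\,a_i(B)/\mu_i$. The chosen blocks may overlap or repeat.

Let $z\le(1+2/C)\opt$ be the cost of the grooming in Lemma~\ref{small}(2). Over the blocks of that grooming, the numbers $a_i(B)/\mu_i$ sum to $1$ for each $i$. Hence the maximum above is at least $\Phi/z$, and choosing $B$ multiplies $\Phi$ by at most $\exp(-\eta|V(B)|/z)$. The blocks chosen before the last one therefore cost at most $z\ln(L\rho)/\eta$ in total. The last one costs at most $\opt$, since each of its nodes needs an ADM in every grooming. In particular, the number of steps is polynomial, and so are the lengths of the rational numbers $y_i$.

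Call type $i$ \emph{unfinished} if the numbers $a_i(B)$ sum to less than $\mu_i$ over the chosen blocks, counted with repetition. By convexity, $1-\eta x\ge L^{-x}$ for $0\le x\le1$. So an unfinished type has $y_i\ge w_i/L$ at the end. By Lemma~\ref{small}(1),
\[ \sum_{i\text{ unfinished}}w_i\le L\Phi\le\Phi_0/\rho\le\opt. \]

For every other type, distribute its requests among the places reserved for that type in the chosen blocks, and discard the unused places. Put the requests of each unfinished type $i$ into $w_i$ blocks with two nodes each. This is a grooming of cost at most
\[ \left(\left(1+\frac2C\right)\frac{L}{L-1}\ln(L\rho)+3\right)\opt. \]
Since $\ln(L\rho)=\frac12\ln C+\ln\ln C+O(1)$, and its coefficient is $1+O(1/\ln C)$, the theorem follows.
\end{proof}

\begin{rmk}
If no request is repeated, take $\eta=1$ and stop when $\Phi\le\Phi_0/\rho$. An unfinished type then has $y_i=w_i$, and the same proof gives the factor $(1+2/C)\ln\rho+3=\frac12\ln C+O(1)$.
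\end{rmk}

\section{Conclusions}

Corollary~\ref{allnetworks} and Theorem~\ref{upper} show that, unless $\mathrm P=\mathrm{NP}$, the approximation threshold for the drop cost with fixed ratio $C$ is $\frac12\ln C\pm O(\ln\ln C)$. The leading term is the same for one and two periods, for paths and rings, and for prescribed and free routing. It is the logarithm of the greatest density, of order $\sqrt C$, that a wavelength can have without repeated requests.

These bounds are asymptotic in $C$, and they do not give the threshold for small ratios such as $C=4$. The request graphs of Section~\ref{sec:graph} have unbounded degree, and we do not know whether the same lower bound holds when the degree is bounded in terms of $C$. Finally, the degree of the polynomial in Theorem~\ref{upper} grows with $C$. When $C$ is part of the input, a large gap remains between Theorem~\ref{growing} and the algorithm of \cite{APS}.

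\end{document}
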